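# A short proof of the Hauer–Lee extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-A$ generate a contraction semigroup on a Banach space, and let $m$ be a Kreĭn string of infinite length. Hauer and Lee proved that the associated extension problem has a unique bounded solution, given by a Poisson formula, and that its Dirichlet-to-Wentzell operator is the Bernstein function $\psi_m(A)$. Their proof rests on the spectral representation of hitting-time densities. We give a proof without spectral theory. Existence, the Poisson formula and the boundary operator all come from the expectation of one pathwise identity, which is the fundamental theorem of calculus along Brownian excursions. Uniqueness comes from one second difference.

## 1. The theorem

Let $A$ be a densely defined $m$-accretive operator on a Banach space $X$. Equivalently, $-A$ generates a $C_0$-semigroup of contractions $T(t)=e^{-tA}$.

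Let $m$ be a *string of infinite length*: a nondecreasing right-continuous function $m:\mathbb R\to[0,\infty)$ that vanishes on $(-\infty,0)$ and is positive on $(0,\infty)$. Write $\mu$ for its Stieltjes measure and put $b=\mu(\{0\})=m(0+)$. The measure $\mu$ may have atoms, gaps, a singular part and infinite total mass.

**The extension problem** is
$$
u''=2Au\,\mu\quad\text{on }(0,\infty),\qquad u(0)=f. \tag{1}
$$
A *weak solution* is a continuous $u:[0,\infty)\to X$ such that $u(y)\in D(A)$ for $\mu$-a.e. $y>0$, the function $Au$ is $\mu$-integrable on every interval $(0,z)$, and (1) holds in the sense of distributions. Integrating twice shows that (1) is equivalent to
$$
u(z)=f+zp+2\int_{(0,\infty)}(z-y)^+Au(y)\,\mu(dy),\qquad z\ge0, \tag{2}
$$
for some $p\in X$. This $p$ is the right derivative $u'(0+)$. For $f\in D(A)$, the *Dirichlet-to-Wentzell operator* is
$$
\Lambda_mf=bAf-\tfrac12u'(0+),
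$$
where $u$ is the bounded weak solution.

**The diffusion.** Under $P_z$, let $B$ be reflecting Brownian motion on $[0,\infty)$ started at $z$. Let $L^y_t$ be its jointly continuous local times, normalized by $\int_0^tg(B_r)\,dr=\int_0^\infty g(y)L_t^y\,dy$. Put
$$
H_y=\inf\{t\ge0:B_t=y\},\qquad \rho^y_s=\inf\{t:L^y_t>s\},\qquad \rho_s=\rho_s^0,
$$
and
$$
C_t=\int_{[0,\infty)}L^y_t\,\mu(dy),\qquad \tau=C_{H_0},\qquad S_s=C_{\rho_s}.
$$
The *generalized diffusion* of $m$ is $B$ time-changed by the inverse of the clock $C$. Its first hitting time of $0$ is $\tau$, and its inverse local time at $0$ is $S$ (see §5).

Under $P_0$, the process $S$ is a subordinator with drift $b$ and no killing (see §3). Let $\nu$ be its Lévy measure. The function associated with $m$ is its Laplace exponent
$$
\psi_m(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda r})\,\nu(dr).
$$
For $f\in D(A)$ one defines
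$$
\psi_m(A)f=bAf+Jf,\qquad Jf=\int_{(0,\infty)}\bigl(f-T(r)f\bigr)\,\nu(dr).
$$

**Theorem** (Hauer–Lee [HL, Theorems 1.9 and 1.13]).

*(a) For every $f\in D(A)$, problem (1) has exactly one bounded weak solution, namely*
$$
u(z)=E_z\,T(\tau)f=\int_{[0,\infty)}e^{-tA}f\;P_z(\tau\in dt). \tag{3}
$$

*(b) $\Lambda_mf=\psi_m(A)f$ for every $f\in D(A)$.*

*(c) The closure of $-\Lambda_m=-\psi_m(A)$ generates the $C_0$-semigroup of contractions*
$$
Q_tg=E_0\,T(S_t)g=\int_{[0,\infty)}e^{-rA}g\;P_0(S_t\in dr),\qquad g\in X .
$$

## 2. Previous work and what is new

For the fractional Laplacian, the extension is due to Caffarelli and Silvestre [CS], with a probabilistic precursor in [MO]. Fractional powers of more general operators were treated by Stinga and Torrea [ST], by Galé, Miana and Stinga [GMS], and by Meichsner and Seifert [MS].

Kwaśnicki and Mucha [KM] treated all strings for $A=-\Delta$ on $L^2(\mathbb R^d)$, using the Fourier transform and Kreĭn's theory. The lecture notes [Kw] also reduce the problem to a scalar one by the Fourier transform. That reduction is not available for a general generator. Assing and Herman [AH] used stochastic calculus to treat diffusion operators, under extra assumptions on the string and on the solution.

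The only proof I know for arbitrary $A$, $X$ and $m$ is that of Hauer and Lee. **The theorem is theirs; the proof below is new.** The two proofs compare as follows.

| Step | In [HL] | Here |
|---|---|---|
| Existence, Poisson formula and $\Lambda_m=\psi_m(A)$ | Eigenfunctions and spectral measure of the killed string; spectral representations of its transition density, the hitting density and the Lévy density, quoted from [Ke, KS]; continuity of the transition density; estimates justifying Fubini's theorem and two integrations by parts (§§3.5, 4.3, 4.4) | The expectation of identity (5) |
| Uniqueness | An extension of a lemma of Bénilan, using subdifferentials and a calculus of $m$-derivatives (§4.2, Appendix B) | The second difference (7) |
| The semigroup | Theorems of Knight [Kn] and Phillips [Ph] | The expectation of identity (8) |

We use no lemma of [HL], no result about strings, and neither Knight's nor Phillips' theorem. We do not even need the scalar case of (1). The tools are the textbook facts listed in §3.

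Several ideas are borrowed. The candidate (3), and the plan of proving uniqueness by convexity, come from [HL]. Differentiating the remaining part of an additive functional is the device behind Kac's moment formula [FP]. Scalar relations between hitting times, excursions and inverse local times go back to Itô and McKean; see [PY] and [SVY]. Section 4.3 is the usual probabilistic derivation of Phillips' formula.

## 3. Tools

We use the following facts about semigroups [EN, Chapter II].

**(A1)** For $f\in D(A)$ and $0\le\alpha\le\beta$,
$$
T(\alpha)f-T(\beta)f=\int_\alpha^\beta T(a)Af\,da .
$$
Hence $\|f-T(r)f\|\le\min(r\|Af\|,2\|f\|)$, and the integral $Jf$ converges absolutely.

**(A2)** If $f\in D(A)$ and $\sigma$ is a random variable in $[0,\infty)$, then $E\,T(\sigma)f\in D(A)$ and $A\,E\,T(\sigma)f=E\,T(\sigma)Af$. This holds because $A$ is closed.

**(A3)** The resolvent $(1+A)^{-1}$ is bounded on $X$, and $\|x+\kappa Ax\|\ge\|x\|$ for $x\in D(A)$ and $\kappa\ge0$.

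We also use three facts from probability. For the first two see [RY, Chapter VI, §§1–2]. For the third see [Be, §O.5] or [RY, Chapter XII, §1].

**(B1)** Almost surely, each measure $dL^y$ is carried by $\{t:B_t=y\}$, each $\rho^y_s$ is finite, and $\rho_0=H_0$. Under $P_0$, the components of $\{t:B_t>0\}$ are the nonempty intervals $(\rho_{s-},\rho_s)$, $s>0$. We call them *excursion intervals*.

**(B2)** $E_0L^y_{H_z}=2(z-y)^+$ for $y,z\ge0$. Indeed, $(B_t-y)^+-\frac12L^y_t$ is a martingale by Tanaka's formula. Stop it at $t\wedge H_z$ and let $t\to\infty$.

**(B3)** *Compensation formula.* Let $S$ be a subordinator relative to some filtration, with jumps $\Delta_s=S_s-S_{s-}$ and Lévy measure $\nu$. Let $\Phi_s(r)$ be jointly measurable for the predictable $\sigma$-field in $(s,\omega)$ and the Borel $\sigma$-field in $r$, with $\Phi_s(0)=0$. Then
$$
E\sum_{s>0}\Phi_s(\Delta_s)=E\int_0^\infty\!\!\int\Phi_s(r)\,\nu(dr)\,ds,
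$$
provided that the right side converges absolutely.

For fixed $f$, all random vectors below lie in the closed span of $\{T(t)f:t\ge0\}$, which is separable. So (B3) and the strong Markov property apply to them, by pairing with functionals.

**The clock.** The process $C$ is finite and continuous, because $L^y_t$ is jointly continuous and vanishes for $y>\max_{r\le t}B_r$. Write
$$
C_t=bL^0_t+C^+_t,\qquad C^+_t=\int_{(0,\infty)}L^y_t\,\mu(dy). \tag{4}
$$
Work under $P_0$. By (B1), the measure $dC^+$ is the restriction of $dC$ to the excursion intervals. The interval $(\rho_{s-},\rho_s)$ has mass $\Delta_s=S_s-S_{s-}$. Therefore
$$
S_t=bt+\sum_{s\le t}\Delta_s<\infty .
$$
By the strong Markov property at the zeros $\rho_s$, the process $S$ is a subordinator relative to $(\mathcal F_{\rho_s})_{s\ge0}$, where $(\mathcal F_t)$ is the usual filtration of $B$. The last display shows that it has drift $b$ and no killing.

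## 4. Proof of the theorem

### 4.1 Existence and the boundary derivative

Let $f\in D(A)$ and define $u$ by (3). Then $u(0)=f$ and $\|u(y)\|\le\|f\|$. By (A2), $u(y)\in D(A)$ and $Au(y)=E_yT(\tau)Af$, so $\|Au(y)\|\le\|Af\|$.

Fix $z>0$ and start $B$ at $0$. Let $R_t$ be the clock time remaining until the next zero:
$$
R_t=C_{D_t}-C_t,\qquad D_t=\inf\{r\ge t:B_r=0\}.
$$
Thus $R_t$ is the functional $\tau$ evaluated on the path after time $t$.

On an excursion interval $(\rho_{s-},\rho_s)$, the process $R_t=C_{\rho_s}-C_t$ decreases continuously from $\Delta_s$ to $0$. The substitution $a=R_r$ in (A1) gives
$$
\int_{\rho_{s-}}^{t}T(R_r)Af\,dC^+_r=T(R_t)f-T(\Delta_s)f,\qquad \rho_{s-}<t\le\rho_s .
$$
Put $\ell=L^0_{H_z}$. The excursions with index $s<\ell$ are complete at time $H_z$, and each contributes $f-T(\Delta_s)f$. The excursion with index $\ell$ contains $H_z$, and up to that time it contributes $T(R_{H_z})f-T(\Delta_\ell)f$. Adding these contributions, we get
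$$
\boxed{\;\int_0^{H_z}T(R_t)Af\,dC^+_t=\bigl(T(R_{H_z})f-f\bigr)+\sum_{s\le\ell}\bigl(f-T(\Delta_s)f\bigr).\;} \tag{5}
$$
We take the expectation of each of the three terms.

*The first term on the right* has expectation $u(z)-f$, by the strong Markov property at $H_z$.

*The sum.* Since $\{\ell\le s\}=\{H_z\le\rho_s\}\in\mathcal F_{\rho_s}$, the variable $\ell$ is a stopping time. So $1_{\{s\le\ell\}}$ is predictable. By (B3) and (B2), the sum has expectation $E_0[\ell]\,Jf=2zJf$.

*The integral.* For $y>0$, the substitution $s=L^y_t$ gives
$$
\int_0^{H_z}T(R_t)Af\,dL^y_t=\int_0^\infty1_{\{\rho^y_s<H_z\}}\,T(R_{\rho^y_s})Af\,ds .
$$
At the stopping time $\rho^y_s$, the process $B$ is at $y$. By the strong Markov property and (B2), the expectation of this integral is
$$
E_0\bigl[L^y_{H_z}\bigr]\;E_yT(\tau)Af=2(z-y)^+Au(y).
$$
Now integrate over $y>0$ against $\mu$. Fubini's theorem applies, because $\|T(R_t)Af\|\le\|Af\|$ and $E_0C^+_{H_z}\le2z\,m(z)$.

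The expectation of (5) is therefore
$$
2\int_{(0,\infty)}(z-y)^+Au(y)\,\mu(dy)=u(z)-f+2zJf. \tag{6}
$$
This is (2) with $p=-2Jf$. Hence $u$ is continuous, it is a bounded weak solution, and
$$
bAf-\tfrac12u'(0+)=bAf+Jf=\psi_m(A)f .
$$
Parts (a) and (b) will follow once uniqueness is proved.

### 4.2 Uniqueness

Let $u$ be a bounded weak solution with $u(0)=0$, and put $v=(1+A)^{-1}u$. Applying $(1+A)^{-1}$ to (2) shows that $v$ is also a bounded weak solution with $v(0)=0$. Moreover, $Av=u-v$ is defined everywhere and is continuous. We show that $N(z)=\|v(z)\|$ is convex.

Let $k_h(x)=(h-|x|)^+$. This is the second difference of $x^+$ with step $h$, and $\int k_h(x)\,dx=h^2$. By (2), for $0<h<z$,
$$
\frac{v(z+h)+v(z-h)}2=v(z)+\int k_h(z-y)\,Av(y)\,\mu(dy). \tag{7}
$$

Fix $n>0$ and $0\le\xi\in C_c^\infty(0,n)$. Take $h$ smaller than the distance from $\operatorname{supp}\xi$ to $\{0,n\}$, and let $\varepsilon(h)$ be the modulus of continuity of $Av$ on $[0,n]$. For $z\in\operatorname{supp}\xi$ put $\kappa=\int k_h(z-y)\,\mu(dy)$. The right side of (7) lies within $\varepsilon(h)\kappa$ of $v(z)+\kappa Av(z)$, whose norm is at least $N(z)$ by (A3). Hence
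$$
\frac{N(z+h)+N(z-h)}2-N(z)\ \ge\ -\varepsilon(h)\int k_h(z-y)\,\mu(dy).
$$
Multiply by $\xi(z)/h^2$, integrate in $z$, and move the differences onto $\xi$:
$$
\int N(z)\,\frac{\xi(z+h)+\xi(z-h)-2\xi(z)}{2h^2}\,dz\ \ge\ -\varepsilon(h)\,\|\xi\|_\infty\,m(n).
$$
Letting $h\to0$ gives $\int N\xi''\,dz\ge0$. So the continuous function $N$ is convex.

A bounded convex function on $[0,\infty)$ is nonincreasing. Since $N(0)=0$, we get $v=0$, and so $u=0$. This proves (a) and (b).

### 4.3 The semigroup

The process $S$ has stationary independent increments, and $S_t\to0$ as $t\downarrow0$. Therefore $(Q_t)$ is a $C_0$-semigroup of contractions.

Let $f\in D(A)$. By (A1), $f-T(S_t)f=\int_0^{\rho_t}T(C_r)Af\,dC_r$. Split $dC$ as in (4), and use (A1) again on each excursion interval. This gives
$$
f-T(S_t)f=b\int_0^tT(S_s)Af\,ds+\sum_{s\le t}T(S_{s-})\bigl(f-T(\Delta_s)f\bigr). \tag{8}
$$
Since $S_{s-}=S_s$ for almost every $s$, taking expectations with (B3) yields
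$$
f-Q_tf=\int_0^tQ_s\,(bAf+Jf)\,ds .
$$
Dividing by $t$ and letting $t\downarrow0$ shows that the generator of $(Q_t)$ extends $-\psi_m(A)$.

The subspace $D(A)$ is dense, and by (A2) it is invariant under $(Q_t)$. A dense invariant subspace of the domain of a generator is a core [EN, Proposition II.1.7]. This proves (c). ∎

## 5. Agreement with the formulation in [HL]

This section checks that the theorem above is the one stated in [HL]. It is not used in the proof.

**Weak solutions.** Hauer and Lee require $u\in W^{1,1}_{\rm loc}([0,\infty);X)$, with $u'$ having the weak $m$-derivative $2Au$, locally $\mu$-integrable up to $0$. This implies (1). Conversely, (2) gives $u'(z)=p+2\int_{(0,z]}Au\,d\mu$ almost everywhere. So the two classes of solutions are the same.

**Hitting time and inverse local time.** Hauer and Lee put $C^{-1}_t=\inf\{r:C_r>t\}$, $Z_t=B_{C^{-1}_t}$ and $\tilde L_t=L^0_{C^{-1}_t}$.

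The measure $\mu$ charges every neighbourhood of $0$, and $L$ is jointly continuous. So $C$ has a positive increment on every time interval on which $L^0$ has one. It follows that $S$ is strictly increasing and that $C^{-1}_{S_s}=\rho_s$. Hence
$$
\tilde L_t>s\iff C^{-1}_t>\rho_s\iff t>S_s ,
$$
which shows that $S=\tilde L^{-1}$.

Next, $Z_t>0$ for $t<\tau$. On the other hand, $Z$ vanishes at the times $S_s$, which decrease strictly to $S_0=\tau$ as $s\downarrow0$. Thus $\tau=\inf\{t>0:Z_t=0\}$, as in [HL].

**The Poisson formula.** Hauer and Lee write $P_z(\tau\in dt)=\omega_\tau(t,z)\,dt$. Whenever this density exists, (3) is their formula
$$
u(z)=\int_0^\infty e^{-tA}f\;\omega_\tau(t,z)\,dt .
$$
Formula (3) also covers admissible strings for which there is no density. An example is $\mu=\delta_0$, where $\tau=0$, $u\equiv f$ and $\Lambda_m=A$.

**The function $\psi_m$.** In [HL], $\psi_m$ is introduced through Kreĭn's correspondence and is identified with the Laplace exponent of $\tilde L^{-1}$ by Knight's theorem. In the present normalization, Kreĭn's function is $b\lambda-\frac12\varphi_\lambda'(0+)$, where $\varphi_\lambda$ is the bounded solution of $\varphi''=2\lambda\varphi\,\mu$ on $(0,\infty)$ with $\varphi(0)=1$.

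Parts (a) and (b), with $X=\mathbb R$ and $A=\lambda$, show that this equals our $\psi_m(\lambda)$. So the identification follows from the proof above. Kreĭn's results that $\psi_m$ is a *complete* Bernstein function and that the string can be recovered from it are quoted as background in [HL]. We neither use nor reprove them.

**Uniqueness for accretive operators.** The auxiliary Theorem 4.3 of [HL] asserts uniqueness when $A$ is only accretive. The main theorem does not need this, but the computation in §4.2 gives it too, with Lebesgue's differentiation theorem in place of the resolvent.

Use (7) for $u$ itself, and let $N=\|u\|$. The triangle inequality and the limit $h\to0$ give $N''\ge-2\|Au\|\,\mu$. So $N''$ is a Radon measure whose negative part is absolutely continuous with respect to $\mu$. For $\mu$-a.e. $z>0$, accretivity gives
$$
\int k_h(z-y)\,N''(dy)\ \ge\ -2\int k_h(z-y)\,\|Au(y)-Au(z)\|\,\mu(dy).
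$$
Divide by $\int k_h(z-y)\,\mu(dy)$ and let $h\to0$. Since $k_h=\int_0^h1_{[-r,r]}\,dr$, the differentiation theorem for Radon measures yields $dN''/d\mu\ge0$ $\mu$-a.e. Hence $N$ is convex, and uniqueness follows as before.
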